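\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\title[On the 16-canonical map of threefolds]{On the 16-canonical map of
threefolds of general type with positive geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give a short proof that the $m$-canonical map of a minimal projective
3-fold of general type with $p_g>0$ is birational for all $m\geq 16$. This
contains the theorem of Chen, Hu and Penegini on 3-folds with $p_g=1$, without
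its five exceptional baskets. No classification of baskets or of surfaces is
used.
\end{abstract}
\maketitle

\section{\bf Introduction}

A basic question of birational geometry is which pluricanonical maps
$\varphi_m$ of a variety of general type are birational. By Hacon--McKernan
\cite{HM}, Takayama \cite{Ta} and Tsuji \cite{Ts}, all of them are once $m$
exceeds a constant depending only on the dimension. This paper is concerned
with explicit bounds for 3-folds which carry a canonical form.

Let $X$ be a complex minimal projective 3-fold of general type. The following
results are known:
\begin{itemize}
\item[$\diamond$] If $p_g(X)\geq 2$, then $\varphi_{8,X}$ is birational
(Chen \cite{IJM}). If $p_g(X)=1$, then $\varphi_{18,X}$ is birational
(Chen--Chen \cite[Corollary 1.7]{EXP3}).

\item[$\diamond$] If $p_g(X)=1$, then $\varphi_{17,X}$ is birational, and so
is $\varphi_{16,X}$ unless $\chi(\OO_X)=P_2(X)=1$ and the Reid basket of $X$
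is one of five listed baskets (Chen--Hu--Penegini \cite[Theorem 1.3]{CHP}).

\item[$\diamond$] If $p_g(X)>0$, then $\varphi_{14,X}$ is birational, by a
recent preprint of Yu \cite[Theorem 1.1]{Yu}.
\end{itemize}

\begin{exmp}(\cite{F00}) A general $X_{28}\subset\bP(1,3,4,5,14)$ has $p_g=1$
and non-birational $\varphi_{13}$, so Yu's bound is optimal.
\end{exmp}

The last two results have long proofs. The one in \cite{CHP} branches
according to the plurigenera $P_4,\dots,P_8$, the type of a surface in a
pluricanonical pencil and the ranks of many restriction maps, and it ends with
a classification of baskets. The one in \cite{Yu} starts from the theorems of
\cite{CCCJ,CZ,HY} on the cases $q>0$, $\chi(\OO_X)\leq0$ and $P_3\geq2$. It
treats the remaining case with holomorphic 2-forms, mixed Hodge theory, a
reduction to pencils of $(1,2)$-surfaces and a basket computation.

Our purpose is a short proof of the following statement. It contains both
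parts of \cite[Theorem 1.3]{CHP} and has no exceptions.

\begin{thm}\label{main} Let $X$ be a minimal projective 3-fold of general type
with $p_g(X)>0$. Then $\varphi_{m,X}$ is birational onto its image for all
$m\geq16$.
\end{thm}

Apart from textbook facts, we use only the three standard theorems stated in
Subsection \ref{std}. We do not recover Yu's degrees $14$ and $15$, and we do
not treat the independent theorem of \cite{CHP} on $\varphi_5$ for $p_g=3$.

The idea is as follows. Fix a canonical form $s\neq0$ and put
$R_m=s^{-m}H^0(X,mK_X)\subset\bC(X)$. By the vanishing theorem,
$\varphi_{16}$ is birational if there are a function $f$ with poles of weight
$a$, and a function $g$ on its general fiber with poles of weight $b$, such
that $a+b\leq8$. If $X$ has no holomorphic 2-form, Riemann--Roch leads to such
a pair. A 2-form, on the other hand, defines a derivation of $\bC(X)$ and a
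function $f\in R_4$ which resembles a Weierstrass $\wp$-function near its
poles. The derivative $g=f'\in R_6$ nearly satisfies the Weierstrass equation:
\begin{equation}\label{key}
g^2=16f^3+\tfrac45fu+h,\qquad u\in R_6,\quad h\in R_9.
\end{equation}
The key point is that $f$ is constant on its own fibers, so that there $g^2$
has weight $9$ rather than $12$. Hence $a+b\leq\frac{17}2$. The remaining half
unit is settled by asking whether $1,g,u$ are linearly dependent over $\bC(f)$.

\begin{rem} The closest earlier work is \cite{Yu}. The derivation, its local
description and Lemmas \ref{trans} and \ref{schwarz} are due to Yu
\cite[Section 3]{Yu}, and the combination $u$ also occurs there. In particular
$fs^4$ is a lift of his polar square \cite[Proposition 3.5]{Yu}. We reprove
what we need, writing $f$ as a Schwarzian derivative, as in the theory of
foliated projective structures \cite{DG}. Proposition \ref{crit} is a form of
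the restriction method of \cite[Theorem 2.11]{EXP2}, and Proposition
\ref{disc} uses the extension theorem as in \cite[Section 2]{CHP}. The
simplification comes from restricting \eqref{key} to a fiber of $f$, which
works whatever the invariants of that fiber are.
\end{rem}

The paper is organized as follows. Section 2 fixes the notation and states the
results we quote. In Section 3 we prove the birationality criterion and
Equation \eqref{key}. Theorem \ref{main} is deduced in Section 4.

\section{\bf Preliminaries}

\subsection{Convention} We work over $\bC$. For a divisor $D$ on a normal
variety, $H^0(D)$ is the space of rational \emph{functions} $\phi$ with
$\dv(\phi)+D\geq0$, together with $0$. The polar divisor of $\phi$ is written
$(\phi)_\infty$. For a space $V$ of functions, $V|_Z$ is the space of their
restrictions to $Z$. We shall use twice the following remark:
\begin{itemize}
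\item[$(*)$] A space of rational functions of dimension $\geq3$ on a smooth
projective curve contains a function of degree $\geq2$.
\end{itemize}
Indeed, some non-zero element vanishes twice at a given general point.

\subsection{Set up}\label{setup} Throughout, $X$ is a projective 3-fold with
$\bQ$-factorial terminal singularities, $K_X$ is nef and big, and
$0\neq s\in H^0(X,\omega_X)$. The singularities of $X$ are isolated and
rational, and $\OO_X(2K_X)$ is Cohen--Macaulay
\cite[5.18, 5.22, 5.25]{KM}. Set
$$S=\dv(s),\qquad R_m=H^0(mS)\subset\bC(X).$$
Then $R_m$ defines $\varphi_m$, and $\bC\subset R_m\subset R_{m+1}$. So it
suffices to prove Theorem \ref{main} for $m=16$.

Let $\pi\colon X'\to X$ be a log resolution of $(X,S)$. Put $L=\pi^*S$, and
let $K\geq0$ be the divisor of $s$ on $X'$. Pulling back and pushing forward
divisors, we get
\begin{equation}\label{poles}
(\phi)_\infty\leq mL\ \text{ for }\phi\in R_m,\qquad
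H^0(D)\subset R_m\ \text{ if }\pi_*D\leq mS.
\end{equation}

Suppose that we are given a non-constant $f\in R_a$ with $a\leq4$. We then
choose $\pi$ so that $f\colon X'\to\bP^1$ is a morphism. Let
$X'\to\Gamma\to\bP^1$ be its Stein factorization, $d$ the degree of
$\Gamma\to\bP^1$, and $F$ a general fiber of $X'\to\Gamma$. Then $F$ is a
smooth surface of general type, $K_F:=K|_F$ is an effective canonical divisor,
and $L_F:=L|_F$ is nef and big.

\subsection{Three standard theorems}\label{std}

\begin{thm}[Kawamata--Viehweg, see {\cite[\S1-2]{KMM}}]\label{KV} Let $N$ be a
nef and big $\bQ$-divisor on a smooth projective variety $Y$, whose fractional
part has simple normal crossing support. Then $H^1(Y,K_Y+\roundup{N})=0$.
Moreover $H^1(X,2K_X)=0$ for $X$ as above.
\end{thm}

\begin{thm}[Reid {\cite[\S10]{Reid}}]\label{RR} For $m\geq2$ one has
$$P_m(X)=\tfrac1{12}m(m-1)(2m-1)K_X^3-(2m-1)\chi(\OO_X)+l(m),$$
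where $l(m)$ is non-negative and non-decreasing in $m$.
\end{thm}

\begin{thm}[Kawamata {\cite[Theorem A]{Ka}}]\label{ext} Let $D$ be a smooth
prime divisor on a smooth projective variety $Y$. Suppose that
$K_Y+D\sim_{\bQ}A+B$ with $A$ ample, $B$ effective and
$D\not\subset\operatorname{Supp}B$. Then, for $m\geq2$, every section of
$mK_D$ extends to a section of $m(K_Y+D)$.
\end{thm}

Theorem \ref{ext} applies to $F\subset X'$, because $K$ is big and $F$ is nef
and general.

\section{\bf Some technical results}

\subsection{A birationality criterion}

\begin{lem}\label{res} Let $Y$ be a smooth projective variety of dimension
$\geq2$ with a canonical divisor $K_Y$. Let $M$ be an effective, nef and big
$\bQ$-divisor with simple normal crossing support, and let
$\phi\colon Y\to\bP^1$ be a surjective morphism with $(\phi)_\infty\leq bM$,
$b\in\bQ$. Suppose that a general fiber of $\phi$ has $r$ components, and let
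$Z$ be the union of $k$ of them. Then, for every rational $t>c:=bk/r$,
$$H^0(K_Y+\roundup{tM})|_Z\supset H^0(K_Z+\roundup{(t-c)M|_Z}),
\quad\text{where }K_Z=K_Y|_Z.$$
\end{lem}
\begin{proof} The divisor $A=\frac kr(\phi)_\infty\leq cM$ is numerically
equivalent to $Z$ and disjoint from it. Put $N=(t-c)M+A\leq tM$. Since
$N-Z\equiv(t-c)M$, Theorem \ref{KV} gives $H^1(Y,K_Y+\roundup{N}-Z)=0$. Thus
$H^0(K_Y+\roundup{N})$ maps onto $H^0(K_Z+\roundup{N}|_Z)$. As the fiber is
general, $\roundup{N}|_Z=\roundup{N|_Z}=\roundup{(t-c)M|_Z}$.
\end{proof}

In the rest of this subsection, $f$, $a$, $d$ and $F$ are as in \ref{setup}.

\begin{lem}\label{sep} If $\varphi_{16}|_F$ is birational for general $F$,
then $\varphi_{16}$ is birational.
\end{lem}
\begin{proof} The function $f\in R_{16}$ distinguishes the fibers of $f$.
Apply Lemma \ref{res} with $M=L$ and $t=15$ to a whole general fiber $Z$. By
\eqref{poles}, $R_{16}|_Z$ contains $H^0(K_Z+\roundup{11L|_Z})$, hence all
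locally constant functions. So $R_{16}$ also distinguishes the components of
$Z$, and $\varphi_{16}$ is generically injective.
\end{proof}

Applied to the single component $F$, Lemma \ref{res} and \eqref{poles} give
\begin{equation}\label{onF}
\begin{split}
&R_{n+1}|_F\supset H^0(K_F+\roundup{(n-\tfrac ad)L_F})
\quad\text{for integers }n>\tfrac ad,\\
&(\phi)_\infty\leq mL_F\quad\text{for }\phi\in R_m|_F.
\end{split}
\end{equation}
Both statements remain true if we blow up points of $F$, pull back $L_F$, and
take for $K_F$ the divisor of the same 2-form. So any given function on $F$
may be assumed to be a morphism to $\bP^1$.

\begin{prop}\label{crit} Let $g\in R_{16}|_F$ be non-constant, with
$(g)_\infty\leq bL_F$ and $b\in\bQ$. Let $F\to T\to\bP^1$ be its Stein
factorization, $r$ the degree of $T\to\bP^1$, $C$ a general fiber of $F\to T$,
and $\xi=(L_F\cdot C)$. Then
\begin{itemize}
\item[(1)] $(\frac ad+\frac br+2)\,\xi\geq3$;
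\item[(2)] $\varphi_{16}|_F$ is birational if $(15-\frac ad-b)\,\xi>2$;
\item[(3)] $\varphi_{16}|_F$ is birational if $\frac ad+b\leq8$.
\end{itemize}
\end{prop}
\begin{proof} Note that $\xi>0$ and that $C$ has genus $\gamma\geq2$.

(1). Put $c=\frac ad+\frac br$, and let $n$ be the least integer with
$(n-c)\xi>1$. By \eqref{onF} and Lemma \ref{res}, $R_{n+1}|_C$ contains
$H^0(D)$, where $D=K_C+\roundup{(n-c)L_F|_C}$. The divisor $D$ is effective of
degree $\geq2\gamma$, hence base point free. So some function in $R_{n+1}|_C$
has $\deg D\geq4$ poles. By \eqref{onF} and the minimality of $n$,
$$4\leq(n+1)\xi=(n-1-c)\xi+(c+2)\xi\leq1+(c+2)\xi.$$

(2). Let $Z$ be a whole general fiber of $g$. By \eqref{onF} and Lemma
\ref{res}, $R_{16}|_Z$ contains $H^0(K_Z+\roundup{(15-\frac ad-b)L_F|_Z})$.
This divisor has degree $\geq2\gamma+1$ on every component, so it is very
ample on $Z$. Since $g\in R_{16}|_F$ distinguishes its own fibers,
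$\varphi_{16}|_F$ is birational.

(3). By (1) we have $\xi\geq\frac3{10}$, and (2) applies because
$7\cdot\frac3{10}>2$.
\end{proof}

\begin{prop}\label{disc} If $d\geq2$, then $\varphi_{16}$ is birational.
\end{prop}
\begin{proof} A surface of general type has $P_2\geq2$, so there is a
non-constant $g\in H^0(2K_F)$. Let $p\in\Gamma$ be the image of $F$. Suppose
that $\psi\in\bC(\Gamma)$ vanishes to order exactly $2n$ at $p$ and that
$(\psi)_\infty\leq j(f)_\infty$. By Theorem \ref{ext}, $g^n=(\psi\phi)|_F$ for
some $\phi\in H^0(2nK+2nF)$. Since $\psi\phi\in H^0(2nK+j(f)_\infty)$, we get
$$g^n\in R_{2n+4j}|_F.$$

Taking $n=1$ and $\psi=(f-f(p))^2$ shows that $g\in R_{10}|_F$. For any
$n\geq1$, a function $\psi$ exists with $j=n+\gamma$, where $\gamma$ is the
genus of $\Gamma$. Indeed, the divisor $j(f)_\infty-2np$ on $\Gamma$ then has
degree $jd-2n\geq2\gamma$, so it is base point free. Hence
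$n(g)_\infty\leq(6n+4\gamma)L_F$ for all $n$, that is, $(g)_\infty\leq6L_F$.
As $\frac ad+6\leq8$, Proposition \ref{crit}(3) and Lemma \ref{sep} apply.
\end{proof}

\subsection{The functions attached to a 2-form}\label{two}

Within this subsection, $\eta\neq0$ is a holomorphic 2-form on $X'$. We also
view it on the smooth locus $X_{\rm reg}$. Define a derivation
$\phi\mapsto\phi'$ of $\bC(X)$ by
$$d\phi\wedge\eta=\phi's.$$
If $\omega$ is a local generator of $\omega_X$ on $X_{\rm reg}$ and
$s=x\omega$, then $\phi'=w(\phi)/x$, where $w$ is the regular vector field
given by $d\phi\wedge\eta=w(\phi)\omega$. In particular, if $\phi$ is regular
outside $S$, so is $\phi'$.

Let $D$ be a component of $S$, of multiplicity $e$. Call $D$ \emph{tangent} if
$\eta$ pulls back to zero on it, and \emph{transverse} otherwise.
\begin{itemize}
\item[(a)] If $D$ is tangent, then $w$ preserves the ideal of $D$. So the
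derivation raises the pole order along $D$ by at most $e$.
\item[(b)] If $D$ is transverse, then near a general point of $D$ there are
analytic coordinates $(z,y_1,y_2)$ with $D=\{z=0\}$ and
$$\phi'=z^{-e}\,\partial\phi/\partial z.$$
Indeed, choose $(z_0,y_1,y_2)$ with $D=\{z_0=0\}$ and
$w=\partial/\partial z_0$, and define $z$ by
$z^{e+1}=(e+1)\int_0^{z_0}x\,dz_0$.
\end{itemize}

\begin{lem}[Yu]\label{trans} The divisor $S$ has a transverse component.
\end{lem}
\begin{proof} The closed form $\eta\wedge\bar\eta$ has non-negative integral
over every effective divisor, and positive integral over an ample one. As $L$
is big, $\int_L\eta\wedge\bar\eta>0$. So $\eta|_E\neq0$ for some component $E$
of $L$, and by Hodge symmetry $H^2(\OO_{X'})\to H^2(\OO_E)$ is non-zero. Since
$H^2(\OO_{X'})=H^2(\OO_X)$, this map factors through $H^2(\OO_{\pi(E)})$.
Hence $\pi(E)$ is a surface, and it is a transverse component of $S$.
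\end{proof}

\begin{lem}[Yu]\label{schwarz} There is a function $f\in\bC(X)$, regular
outside $S$, with the following behavior along each component $D$ of
multiplicity $e$. If $D$ is tangent, $f$ has pole order at most $2e$. If $D$
is transverse, then in the coordinates of {\rm(b)}
\begin{equation}\label{fexp}
f=\tfrac13e(e+2)\,z^{-2e-2}+O(z^{-2e}).
\end{equation}
\end{lem}
\begin{proof} For a local equation $x$ of $S$ on $X_{\rm reg}$, put
$$\sigma(x)=-\tfrac13\big(2(x'/x)'+(x'/x)^2\big).$$
Let $\rho$ be a unit, algebraic or analytic. Then
$v=x\rho'/\rho=w(\rho)/\rho$ is regular, and substituting
$(\rho x)'/(\rho x)=x'/x+v/x$ gives
\begin{equation}\label{cocycle}
\sigma(\rho x)-\sigma(x)=-\frac{2w(v)+v^2}{3x^2}.
\end{equation}
So, for local equations $x_i$ on a Zariski open cover of $X_{\rm reg}$, the
differences $\sigma(x_i)-\sigma(x_j)$ form a 1-cocycle in $\OO_X(2S)$. This
sheaf has depth $3$ at the finitely many singular points, whence
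$$H^1(X_{\rm reg},\OO_X(2S))=H^1(X,2K_X)=0.$$
Thus there is an $f\in\bC(X)$ such that every $f-\sigma(x_i)$ is a local
section of $\OO_X(2S)$.

Now $\sigma(x_i)$ is regular outside $S$, and by (a) it has pole order at most
$2e$ along a tangent component. Along a transverse one, \eqref{cocycle} allows
us to use the equation $x=z^e$. Then $x'/x=ez^{-e-1}$ and
$\sigma(x)=\frac13e(e+2)z^{-2e-2}$.
\end{proof}

Fix such an $f$, and define
$$g=f',\qquad u=f''-24f^2,\qquad h=g^2-16f^3-\tfrac45fu.$$

\begin{prop}\label{wp} The following statements hold:
\begin{itemize}
\item[(1)] $f$ is not constant and $g\notin\bC(f)$;
\item[(2)] $f\in R_4$, $g\in R_6$, $u\in R_6$ and $h\in R_9$;
\item[(3)] if $u\in\bC(f)+\bC(f)g$, then $f\in R_3$ or $h\in R_8$.
\end{itemize}
\end{prop}
\begin{proof} (1). Along a transverse component, which exists by Lemma
\ref{trans}, $f$ and $g$ have pole orders exactly $2(e+1)$ and $3(e+1)$. The
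second number is not a multiple of the first.

(2). The functions $f,g,u,h$ are regular outside $S$. Along a tangent
component their pole orders are at most $2e,3e,4e,6e$. Along a transverse
component they are at most $2(e+1)$, $3(e+1)$, $4(e+1)$, $6(e+1)$, which is
enough when $e\geq2$. Along a transverse component with $e=1$ we have
$(z^{-k})'=-kz^{-k-2}$. So, for some holomorphic functions $\alpha,\beta$ of
$(y_1,y_2)$,
\begin{equation}\label{exp}
\begin{aligned}
f&=z^{-4}+\alpha z^{-2}+\beta z^{-1}+O(1),\\
g&=-4z^{-6}-2\alpha z^{-4}-\beta z^{-3}+O(z^{-2}),\\
f''&=24z^{-8}+8\alpha z^{-6}+3\beta z^{-5}+O(z^{-4}),\\
u&=-40\alpha z^{-6}-45\beta z^{-5}+O(z^{-4}),\\
g^2-16f^3&=-32\alpha z^{-10}-40\beta z^{-9}+O(z^{-8}),\\
h&=-4\beta z^{-9}+O(z^{-8}).
\end{aligned}
\end{equation}
This proves (2).

(3). If every transverse component has $e\geq2$, then $2(e+1)\leq3e$ and
$f\in R_3$. So assume that one of them has $e=1$, and write
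$u=q_1(f)g+q_0(f)$. Along that component the two summands, when non-zero, have
pole orders congruent to $2$ and $0$ modulo $4$. Their leading terms cannot
cancel, so both orders are at most $6$. Hence $q_1$ is finite at $\infty$, and
$q_0$ has at most a simple pole there. It follows that, along \emph{every}
transverse component,
\begin{equation}\label{lin}
u=q_1(\infty)\,g+O(z^{-2e-2}).
\end{equation}
By \eqref{fexp}, the coefficient of $z^{-4e-4}$ in $u$ is
$\frac23e(e+2)\big(4-(e+1)^2\big)$. It vanishes by \eqref{lin}, so $e=1$. As
$g$ has no term in $z^{-5}$, \eqref{exp} and \eqref{lin} now give $\beta=0$.
Thus $h$ has pole order at most $8$ along every transverse component, and
$h\in R_8$.
\end{proof}

\section{\bf Minimal 3-folds of general type with $p_g>0$}

\subsection{The case $h^2(\OO_X)=0$}

\begin{thm}\label{t1} If $p_g(X)>0$ and $h^2(\OO_X)=0$, then $\varphi_{16,X}$
is birational.
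\end{thm}
\begin{proof} Here $\chi(\OO_X)=1-q(X)-p_g(X)\leq0$, so Theorem \ref{RR} gives
$0<P_2<P_3<P_4$. Choose a non-constant $f\in R_3$ and use the set up in
\ref{setup} with $a=3$.

If some $g\in R_4$ is non-constant on the general $F$, we conclude by
Proposition \ref{crit}(3) with $b=4$ and Lemma \ref{sep}. Otherwise
$R_4\subset\bC(\Gamma)$. Since $\dim R_4\geq3$, some element of $R_4$ has
degree $\geq2$ on $\Gamma$ by $(*)$. Proposition \ref{disc} applies with this
element in place of $f$.
\end{proof}

\subsection{The case $h^2(\OO_X)>0$}

\begin{thm}\label{t2} If $p_g(X)>0$ and $h^2(\OO_X)>0$, then $\varphi_{16,X}$
is birational.
\end{thm}
\begin{proof} There is a non-zero holomorphic 2-form on $X'$. Take $f,g,u,h$
as in \ref{two}, and use the set up in \ref{setup} for $f\in R_4$. By
Proposition \ref{disc} we may assume that $d=1$, so that $F=\{f=\lambda\}$ for
a general $\lambda\in\bC$. By Lemma \ref{sep} it suffices to show that
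$\varphi_{16}|_F$ is birational.

Since $g\notin\bC(f)$, the function $g|_F\in R_6|_F$ is not constant. Moreover
\begin{equation}\label{square}
(g|_F)^2=\big(16\lambda^3+\tfrac45\lambda u+h\big)|_F\in R_9|_F.
\end{equation}
So Proposition \ref{crit} applies to $g|_F$ with $b=\frac92$. We keep its
notation $T$, $C$ and $\xi$.
\medskip

{\bf Case 1}. $u\in\bC(f)+\bC(f)g$.

By Proposition \ref{wp}(3), either $f\in R_3$ and we may take $a=3$, or
$h\in R_8$ and \eqref{square} allows us to take $b=4$. In both situations
$a+b\leq8$, and Proposition \ref{crit}(3) applies.
\medskip

{\bf Case 2}. $u\notin\bC(f)+\bC(f)g$.

Now $1,g,u$ are linearly independent over $\bC(f)$. So their restrictions to
the general fiber $F$ span a 3-dimensional space $W\subset R_6|_F$. We claim
that $\xi\geq\frac13$.

If $u|_C$ is not constant, it has at least two poles because $C$ is not
rational, and $6\xi\geq2$ by \eqref{onF}. Otherwise $W\subset\bC(T)$, and by
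$(*)$ some $\phi\in W$ has degree $\geq2$ on $T$. The Stein factorization of
$\phi$ gives the same curves $C$. Proposition \ref{crit}(1), applied to $\phi$
with $b=6$ and $r\geq2$, yields $(4+3+2)\xi\geq3$. This proves the claim.

Therefore $(15-4-\frac92)\xi\geq\frac{13}6>2$, and Proposition \ref{crit}(2),
applied to $g|_F$, shows that $\varphi_{16}|_F$ is birational.
\end{proof}

Since $R_{16}\subset R_m$ for $m\geq16$, Theorem \ref{main} follows from
Theorems \ref{t1} and \ref{t2}.

\end{document}
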